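\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\def\Var{\mathrm{Var}}
\def\Nov{\mathrm{Nov}}
\def\Com{\mathrm{Com}}
\def\As{\mathrm{As}}
\def\Lie{\mathrm{Lie}}
\def\Pois{\mathrm{Pois}}
\def\Rel{\mathrm{Rel}}
\def\mix{\mathrm{mix}}
\def\F{\mathcal F}
\def\wh{\mathbin{\bigcirc}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[The finite basis property and derived operads]{The Finite Basis Property, Quadratic Manin Products, and Derived Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
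Kolesnikov and Sartayev proved that the Hadamard product $\Nov\otimes\Var$ of the Novikov operad with a binary operad $\Var$ is generated by binary operations exactly when $\Var$ is a 2-variety. We extend this theorem from generators to generators and relations, over an arbitrary field. Let $\Var$ be a 2-variety defined by identities of degree at most $m$. Two linear conditions on its identities of degree $m+1$ force $\Nov\otimes\Var$ to be defined in degree at most $2m-3$, while the failure of either condition produces a new identity of degree $m+1$. This gives a criterion for $\Nov\otimes\Var$ to be binary and finitely based. For quadratic $\Var$, it shows that the Hadamard product equals the quadratic Manin white product if and only if they agree in arities 3 and 4. As an application, the derived varieties of Poisson algebras and of Novikov algebras have no finite basis of identities.
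\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras are the nonassociative algebras defined by left symmetry and right commutativity:
\begin{equation}\label{eq:Nov}
(xy)z-x(yz)=(yx)z-y(xz),\qquad (xy)z=(xz)y.
\end{equation}
They go back to the study of Hamiltonian operators \cite{GD} and of Poisson brackets of hydrodynamic type \cite{BN}. The basic example is a commutative associative algebra with a derivation $d$, under the product $a\,d(b)$. By a theorem of Dzhumadil'daev and L\"ofwall \cite{DL}, every identity of this product follows from \eqref{eq:Nov}.

One may start from any variety $\Var$ with binary operations. A derivation splits each product into two,
\[
a\prec b=a\,d(b),\qquad a\succ b=d(a)\,b,
\]
and the algebras obtained in this way generate the \emph{derived variety} $D\Var$. The problem of finding its identities was studied in \cite{KSO}. It was shown there that the operad $D\Var$ is the white product $\Nov\wh\Var$ of Ginzburg and Kapranov \cite{GK}, that is, the sub-operad of the Hadamard product $\Nov\otimes\Var$ generated in arity~2.

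The equality $\Nov\wh\Var=\Nov\otimes\Var$ is known as the weight criterion. It was verified for a number of varieties in \cite{KSO,SK,KMS,KS25}. Kolesnikov and Sartayev then settled it in general \cite[Theorem~1, Proposition~3]{KS26}: in characteristic~0, it holds precisely for 2-varieties.

This theorem tells us when the binary operations generate $\Nov\otimes\Var$, but it says nothing on the relations of degree greater than~3 between them. The identities of degree~3 define the quadratic white product $\Nov\wh_R\Var$ of \cite{Vallette,LV}. They are known to suffice for commutative \cite{DL}, Lie \cite{KSO} and associative \cite{SK} algebras, by a separate argument in each case. They do not suffice for anti-commutative anti-associative algebras, which form a nilpotent variety \cite[Proposition~4]{KS26}. With the operad $\mathrm{Perm}$ in place of $\Nov$, a presentation of the Hadamard product is available for every $\Var$ (see \cite{KV}). For $\Nov$ we know of no earlier general result on the degrees of the defining identities.

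The purpose of this paper is to determine when $\Nov\otimes\Var$ is generated by binary operations subject to finitely many identities, and when identities of degree~3 are enough. The answer uses conditions $E(a,b)$ on $\Var$ itself (Definition~\ref{def:Exact}). Mark $a$ out of $a+b$ variables. In a 2-variety, each multilinear polynomial can be rewritten so that the marked variables do not form a subword. Condition $E(a,b)$ requires that each identity without such a subword can be derived from identities of lower degree without creating this subword.

Let $\Var$ be a 2-variety defined in degree at most $m$. Our main result, Theorem~\ref{thm:Main}, says that $E(m,1)$ and $E(2,m-1)$ are necessary for $D\Var$ to have no new identity of degree $m+1$, and sufficient for it to have no new identity of any degree greater than $2m-3$. A finite basis criterion follows (Theorem~\ref{thm:Basis}), along with a dichotomy: either $D\Var$ is finitely based, or it has a new identity in every degree greater than~$m$ (Corollary~\ref{cor:Dichotomy}).

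For $m=3$ the necessary and the sufficient conditions meet. We obtain a complete description of the operads with $\Nov\wh_R\Var=\Nov\otimes\Var$ (Theorem~\ref{thm:Quadratic}), which is the counterpart of the theorem of Kolesnikov and Sartayev for the quadratic white product. The three known positive cases become short computations in degree~4, and so does the new case of associative algebras with the identity $[[x,y],z]=0$.

Finally, the derived varieties of Poisson, Novikov and metabelian Lie algebras turn out to have new identities in all degrees $n\ge4$ (Theorem~\ref{thm:Infinite}). Thus the Ginzburg--Kapranov product of two binary quadratic operads, which may be non-quadratic by \cite{KS26}, need not even be finitely presented.

Two ingredients of the proof come from earlier work. Lemma~\ref{lem:Mixed} is \cite[Lemma~1]{KS26}, and our filtration is the induction on the number of letters without derivatives used in \cite[Proposition~3.4]{KMS}. In those papers they were applied to generators only.

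\section{Preliminaries in operads and their identities}\label{sec:Prelim}

The ground field $\Bbbk$ is arbitrary. Identities are always multilinear, which is no restriction in characteristic~0. For operads we refer to \cite{LV}. We index variables by a nonempty finite set $I$ and write $\mathcal P(I)$ for the corresponding component of an operad $\mathcal P$. For a nonempty $S\subseteq I$, the set $I/S$ is obtained by replacing $S$ with one new element~$*$. Substitution of $v\in\mathcal P(S)$ for the variable $x_*$ of $q\in\mathcal P(I/S)$ is denoted by $q\circ v\in\mathcal P(I)$.

Let $\Var=\F/J$ be a binary operad, where $\F$ is the free operad on the finite-dimensional space $\Var(2)$. The image of $u\in\F$ in $\Var$ is denoted by $\bar u$. The space $\F(I)$ is a direct sum over the rooted binary trees with leaves $I$. A \emph{monomial} is such a tree with an operation at each vertex.

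A \emph{block} of $I$ is a subset $S$ with $2\le|S|<|I|$, and a \emph{pair} is a two-element subset. A monomial \emph{contains} $S$ if $S$ is the set of variables of one of its subwords. For a block $S$, put
\[
\F_S=\F(I/S)\circ\F(S),\qquad
J_S=J(I/S)\circ\F(S)+\F(I/S)\circ J(S).
\]
Then $\F_S\cong\F(I/S)\otimes\F(S)$ is spanned by the monomials containing $S$, and $\F_S/J_S\cong\Var(I/S)\otimes\Var(S)$. Each $\F_S$ is a sum of tree summands of $\F(I)$. Therefore linear maps given on several such spaces extend to their sum as soon as they agree on common monomials. We call this \emph{gluing}.

Let $\Var^{[m]}$ be the quotient of $\F$ by the ideal generated by $J(k)$, $k\le m$. For $|I|=n\ge3$, the space of \emph{new identities} of degree $n$ is
\[
\Rel_n(\Var)=J(I)\Big/\sum_S J_S=\ker\bigl(\Var^{[n-1]}(I)\to\Var(I)\bigr).
\]
We say that $\Var$ is \emph{defined in degree at most $m$} if $\Var^{[m]}=\Var$, that is, if $\Rel_n(\Var)=0$ for all $n>m$. It is \emph{finitely based} if this holds for some $m$.

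As in the introduction, $\mathcal P\wh\mathcal Q$ is the sub-operad of the Hadamard product $\mathcal P\otimes\mathcal Q$ generated in arity~2. For $m\ge3$, put $\mathcal P\wh_m\mathcal Q=(\mathcal P\wh\mathcal Q)^{[m]}$. In particular, $\wh_3$ is the quadratic white product $\wh_R$. Equalities between these products always refer to the canonical morphisms
\[
\mathcal P\wh_m\mathcal Q\longrightarrow\mathcal P\wh\mathcal Q\longrightarrow\mathcal P\otimes\mathcal Q.
\]

Two sets \emph{overlap} if they intersect and neither is a subset of the other. For a block $X$ of $I$, put
\[
\F^X=\sum_S\F_S,\qquad J^X=\sum_S J_S,
\]
where $S$ runs over the blocks overlapping $X$.

The space $\F^X$ is spanned by the monomials which do not contain $X$. Indeed, two blocks of one monomial never overlap. Conversely, suppose a monomial does not contain $X$, and take its shortest subword involving all of $X$. Both factors of this subword meet $X$, and one of them also has a variable outside $X$. The variables of that factor form a block overlapping~$X$.

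\begin{definition}\label{def:Exact}
A block $X$ of $I$ is \emph{exact} if $J(I)\cap\F^X=J^X$. This depends only on $a=|X|\ge2$ and $b=|I\setminus X|\ge1$, and we then say that $\Var$ satisfies $E(a,b)$.
\end{definition}

We call $\Var$ a \emph{2-variety} if
\begin{equation}\label{eq:TwoVar}
\F(3)=\F_{\{1,3\}}+\F_{\{2,3\}}+J(3).
\end{equation}
This is equivalent to the classical requirement \cite{Anderson} that squares of ideals be ideals; see \cite[Proposition~3]{KS26}. Thus \eqref{eq:TwoVar} is the surjectivity of the map $\F^X/J^X\to\Var(I)$ for $|I|=3$, and exactness is the injectivity of the same map for a given $I$.

\section{Derived operads of 2-varieties}\label{sec:Derived}

We use the differential realization of the Novikov operad \cite{DL}, writing $t^s=\prod t_i^{s_i}$ for $\prod x_i^{(s_i)}$. Thus $\Nov(I)$ is the space of forms of degree $|I|-1$ in commuting variables $t_i$, $i\in I$, and
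\[
g\circ f=g|_{t_*=t_S}\cdot f,\qquad t_S=\sum_{i\in S}t_i,
\]
for $g\in\Nov(I/S)$, $f\in\Nov(S)$. We take this as the definition of $\Nov$. Example~\ref{ex:Classical} will confirm that it governs the variety \eqref{eq:Nov} over every field. From now on,
\[
W=\Nov\otimes\Var,\qquad D\Var=\Nov\wh\Var\subseteq W.
\]

Consider a partition $I=X\sqcup Y$ into nonempty parts. A pair is \emph{mixed} if it meets both parts. For $S\subseteq I$ meeting both parts, let $M(S)\subseteq\F(S)$ be the span of the monomials containing a mixed pair, and let
\[
K(S)=M(S)\cap J(S).
\]

\begin{lemma}[{\cite[Lemma~1]{KS26}}]\label{lem:Mixed}
If $\Var$ is a 2-variety, then $\F(I)=M(I)+J(I)$.
\end{lemma}

\begin{proof}
We use induction, the case $|I|=2$ being trivial. Let a monomial be a product of $u_1$ and $u_2$. If one factor involves both $X$ and $Y$, apply the hypothesis to it. Otherwise the sets of variables of the factors are $X$ and $Y$. One factor, say $u_1$, is a product of $v_1$ and $v_2$. By \eqref{eq:TwoVar}, our monomial is congruent to a combination of monomials in which $u_2$ is first multiplied with $v_1$ or $v_2$. The hypothesis applies to these shorter products.
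\end{proof}

Let $|I|=n\ge3$. The \emph{support} of $t^s\in\Nov(I)$ is $Y=\{i\mid s_i>0\}$. Both $Y$ and $X=I\setminus Y$ are nonempty, since the degree is $n-1$. Let $\Nov_k(I)$ be the span of the monomials whose support has at least $k$ elements. Then $\Nov_1(I)=\Nov(I)$ and $\Nov_n(I)=0$.

For a pair $e$, put $N_e=\Nov(I/e)\circ\Nov(e)$. If $t^s$ has support $Y$ and $e=\{x,y\}$ with $x\notin Y$, $y\in Y$, define
\[
\beta_e(t^s)=t^s\Bigl(1+\frac{t_x}{t_y}\Bigr)^{s_y-1}
=\Bigl(t_*^{s_y-1}\prod_{i\notin e}t_i^{s_i}\Bigr)\circ t_y\in N_e.
\]
For fixed $e$, these elements are precisely the images of the monomial basis of $\Nov(I/e)\otimes\Nov(e)$. Moreover,
\begin{equation}\label{eq:Triangular}
\beta_e(t^s)-t^s\in\Nov_{|Y|+1}(I).
\end{equation}
Looking at the terms of smallest support in a linear combination, we see that the $\beta_e(t^s)$ are linearly independent, so that $N_e\cong\Nov(I/e)\otimes\Nov(e)$, and that
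\begin{equation}\label{eq:Strict}
N_e\cap\Nov_k(I)\ \text{ is spanned by the $\beta_e(t^s)$ with $t^s\in\Nov_k(I)$}.
\end{equation}

\begin{lemma}\label{lem:Filtered}
Let $\Var$ be a 2-variety and $|I|\ge3$. For every $k$, the space $\Nov_k(I)\otimes\Var(I)$ is spanned by the elements $f\otimes\bar u$, where $f\in N_e\cap\Nov_k(I)$ and $u\in\F_e$ for some pair $e$.
\end{lemma}

\begin{proof}
Use descending induction on $k$. Consider $t^s\otimes\bar u$, where the support $Y$ of $t^s$ has $k$ elements. By Lemma~\ref{lem:Mixed}, we may assume that $u\in\F_e$ for a pair $e$ with exactly one element in $Y$. By \eqref{eq:Triangular}, our element differs from $\beta_e(t^s)\otimes\bar u$ by an element of $\Nov_{k+1}(I)\otimes\Var(I)$.
\end{proof}

We need the theorem of Kolesnikov and Sartayev over an arbitrary field.

\begin{proposition}[cf. {\cite[Theorem~1]{KS26}}]\label{prop:Generators}
If $\Var$ is a 2-variety, then $D\Var=W$. If $D\Var(3)=W(3)$, then $\Var$ is a 2-variety.
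\end{proposition}

\begin{proof}
Lemma~\ref{lem:Filtered} with $k=1$ gives $W(I)=\sum_eW(I/e)\circ W(e)$, and the first claim follows by induction. For the second, evaluate the first tensor factor of $W(3)=\sum_eN_e\otimes\overline{\F_e}$ at $t_1=t_2=0$, $t_3=1$. This maps $W(3)$ onto $\Var(3)$ and kills the summand with $e=\{1,2\}$, which gives \eqref{eq:TwoVar}.
\end{proof}

\section{On the finite basis property}\label{sec:Basis}

\begin{theorem}\label{thm:Main}
Let $\Var$ be a binary operad defined in degree at most $m$, where $m\ge3$. Each of the following conditions implies the next one:
\begin{itemize}
\item[(i)] $\Nov\wh_m\Var=\Nov\otimes\Var$;
\item[(ii)] the morphism $\Nov\wh_m\Var\to\Nov\otimes\Var$ is bijective in arities $3$ and $m+1$;
\item[(iii)] $\Var$ is a 2-variety satisfying $E(m,1)$ and $E(2,m-1)$;
\item[(iv)] $\Nov\wh_{2m-3}\Var=\Nov\otimes\Var$.
\end{itemize}
\end{theorem}

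Condition (iii) is a finite computation which does not involve $\Nov$. It concerns two kinds of identities of degree $m+1$: those in which $x_1$ is never an outer factor, and those in which $x_1$ and $x_2$ are never multiplied with each other.

The proof has three steps. The absence of new identities of $W$ in a given degree forces two kinds of blocks to be exact. Conversely, exactness of all blocks excludes new identities. The last step shows that exactness spreads from the two kinds to all blocks as the degree grows. Until the proof of Theorem~\ref{thm:Main}, we assume that $\Var$ is a 2-variety, so that $W$ is binary.

\subsection{Two necessary conditions}

\begin{proposition}\label{prop:Necessary}
If $n\ge4$ and $\Rel_n(W)=0$, then $\Var$ satisfies $E(n-1,1)$ and $E(2,n-2)$.
\end{proposition}

\begin{proof}
Let $I=\{1,\dots,n\}$. We treat both cases together, choosing a block $C$ and a point $\tau\in\Bbbk^I$ as follows:
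\[
C=\{2,\dots,n\},\ \ \tau=(1,0,\dots,0),\qquad\text{or}\qquad
C=\{1,2\},\ \ \tau=(1,-1,0,\dots,0).
\]
Put $Y=\{i\mid\tau_i\ne0\}$ and $X=I\setminus Y$. Then $C$ is one of $X$, $Y$.

Suppose a block $S$ does not overlap $C$. Then
\begin{equation}\label{eq:Vanish}
(g\circ f)(\tau)=0,\qquad g\in\Nov(I/S),\ f\in\Nov(S).
\end{equation}
Indeed, $f$ and $g$ are forms of positive degree. If $S\cap Y=\varnothing$, all arguments of $f$ vanish at $\tau$. Otherwise we are in the second case and $S\supseteq C$, so all arguments of $g$, including $t_S$, vanish.

Let $\mathcal G$ be the free operad on $W(2)$. The space $\mathcal G(I)$ is spanned by tensors $c\otimes u$ of two monomials on the same tree, with operations from $\Nov(2)$ and $\Var(2)$ respectively. Let $\bar c$ be the value of $c$ in $\Nov(I)$, and define
\[
\Lambda:\mathcal G(I)\to\F(I)/J^C,\qquad c\otimes u\mapsto\bar c(\tau)\,u+J^C.
\]
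For each block $S$, the restriction of $\Lambda$ to $\mathcal G_S$ is the composite of the surjection $\mathcal G_S\to W(I/S)\otimes W(S)$ and the map
\[
(g\otimes\bar q)\otimes(f\otimes\bar v)\mapsto(g\circ f)(\tau)\,q\circ v+J^C.
\]
This map is well defined: if $S$ overlaps $C$, then $J_S\subseteq J^C$, and otherwise the map is zero by \eqref{eq:Vanish}. Hence $\Lambda$ descends to $W^{[n-1]}(I)$, which equals $W(I)$ by assumption. For every pair $e$ we get
\begin{equation}\label{eq:Lambda}
\Lambda(f\otimes\bar u)=f(\tau)\,u+J^C,\qquad f\in N_e,\ u\in\F_e.
\end{equation}

The polynomials from $\Nov_{|Y|+1}(I)$ vanish at $\tau$. By Lemma~\ref{lem:Filtered} and \eqref{eq:Lambda}, the map $\Lambda$ kills $\Nov_{|Y|+1}(I)\otimes\Var(I)$. Choose $t^s\in\Nov(I)$ with support $Y$. Applying \eqref{eq:Lambda} to $f=\beta_e(t^s)$ for the mixed pairs $e$, we obtain
\[
\Lambda(t^s\otimes\bar u)=\tau^s u+J^C,\qquad u\in M(I).
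\]
Since $\tau^s=\pm1$, this gives $K(I)\subseteq J^C$.

A block overlapping $C$ meets both $X$ and $Y$. Applying Lemma~\ref{lem:Mixed} inside each such block, we get $\F^C\subseteq M(I)+J^C$. Therefore $J(I)\cap\F^C\subseteq K(I)+J^C=J^C$.
\end{proof}

\subsection{A sufficient condition}

Fix a partition $I=X\sqcup Y$. Let $J_\mix$ be the sum of the spaces $J_e$ over the mixed pairs $e$. For a block $S$ meeting both parts, put $K_S=\F(I/S)\circ K(S)\subseteq K(I)$. We have
\begin{equation}\label{eq:Outside}
J(I/S)\circ M(S)\subseteq J_\mix,\qquad q\circ J(S)\subseteq J_\mix
\end{equation}
for every monomial $q\in\F(I/S)$ containing a mixed pair of elements of $I\setminus S$. In both cases, the product of a mixed pair is substituted into an identity.

\begin{lemma}\label{lem:Outer}
If $|I|\ge4$ and $X$ is an exact block, then
\[
K(I)\subseteq J_\mix+\sum_{x\in X}K_{I\setminus\{x\}}.
\]
\end{lemma}

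\begin{proof}
Let $B=J_\mix+\sum_SK_S$, where $S$ runs over the blocks overlapping $X$. We first show that $K(I)\subseteq B$. For each such $S$, define
\[
\phi_S:\F_S\to M(I)/B,\qquad q\circ v\mapsto q\circ v'+B,
\]
where $v'\in M(S)$ is congruent to $v$ modulo $J(S)$. It exists by Lemma~\ref{lem:Mixed}, and its choice is irrelevant since $K_S\subseteq B$. By \eqref{eq:Outside}, the map $\phi_S$ kills $J_S$.

Suppose a monomial contains two of these blocks, $S$ and $S'$. If $S\subset S'$, a replacement made inside $S$ is also an admissible replacement for $S'$, so $\phi_S$ and $\phi_{S'}$ agree on the monomial. If the blocks are disjoint, write the monomial as $q(v,w)$ with $v\in\F(S)$, $w\in\F(S')$. Then \eqref{eq:Outside} gives
\[
q(v',w)\equiv q(v',w')\equiv q(v,w')\pmod{J_\mix}.
\]
Thus the maps glue to a map $\F^X\to M(I)/B$ killing $J^X$. Mixed pairs overlap $X$, so this map is the natural projection on $M(I)$. Exactness gives $K(I)\subseteq J^X$, whence $K(I)\subseteq B$.

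It remains to show that each $K_S$ lies in the right-hand side of the statement. Use descending induction on $|S|$. If $|I\setminus S|=1$, then $S=I\setminus\{x\}$ with $x\in X$. Let $|I\setminus S|\ge2$. Partition $I/S$ by assigning $*$ to $X$ if $Y\not\subseteq S$, and to $Y$ otherwise. Both parts are nonempty.

Consider $q\circ r$ with $r\in K(S)$. By Lemma~\ref{lem:Mixed} and \eqref{eq:Outside}, we may assume that $q$ is a monomial containing a mixed pair of $I/S$. If this pair avoids $*$, then $q\circ r\in J_\mix$. If it is $\{*,z\}$, then $q\circ r\in K_{S\cup\{z\}}$. Here either $z\in Y$, or $I\setminus S\subseteq X$. In both cases $S\cup\{z\}$ still overlaps $X$, and the induction applies.
\end{proof}

\begin{proposition}\label{prop:Sufficient}
If $n\ge4$ and all blocks of an $n$-element set are exact, then $\Rel_n(W)=0$.
\end{proposition}

\begin{proof}
Let $|I|=n$ and $\widehat W=W^{[n-1]}(I)$. We have to prove that $\widehat W\to W(I)$ is injective. In arities below $n$, we identify $W^{[n-1]}$ with $W$.

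\emph{Step 1: a filtration.} For a pair $e$, composition in $W^{[n-1]}$ defines a bilinear map
\[
N_e\times\F_e\to\widehat W,\qquad
[g\circ f,\,q\circ v]_e=(g\otimes\bar q)\circ(f\otimes\bar v).
\]
The elements $[f,u]_e$ span $\widehat W$, vanish for $u\in J_e$, and map to $f\otimes\bar u$ in $W(I)$. Let $\widehat W_k$ be the span of those with $f\in N_e\cap\Nov_k(I)$. Then $\widehat W_1=\widehat W$ and $\widehat W_n=0$.

Fix a partition $I=X\sqcup Y$ with $|Y|=k$, $|X|=a$. Let $H\subseteq\Nov(I)$ be the span of the monomials with support $Y$. For $h\in H$, a mixed pair $e$ and $u\in\F_e$, put
\[
\langle h,u\rangle=[f,u]_e+\widehat W_{k+1},
\]
where $f\in N_e$ satisfies $f-h\in\Nov_{k+1}(I)$. Such an $f$ exists by \eqref{eq:Triangular}, and the class does not depend on its choice.

Suppose a monomial $u$ contains two mixed pairs $e=\{x,y\}$ and $e'=\{x',y'\}$, with $y,y'\in Y$. They are disjoint. For $h=t^s$, we may use for both pairs the polynomial
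\[
f=t^s(1+t_x/t_y)^{s_y-1}(1+t_{x'}/t_{y'})^{s_{y'}-1}.
\]
Then $[f,u]_e$ and $[f,u]_{e'}$ result from the same two substitutions into one element of $W(n-2)$, made in different orders. Hence they are equal. By gluing, we obtain a bilinear map
\[
\langle\cdot,\cdot\rangle:H\times M(I)\to\widehat W_k/\widehat W_{k+1},
\qquad\langle H,J_\mix\rangle=0.
\]

\emph{Step 2: relations coming from degree $n-1$.} Suppose $S=I\setminus\{z\}$ meets both parts, and let $g\in\Nov(S)$ be a monomial with support $Y\cap S$. We claim that
\begin{equation}\label{eq:Key}
\langle t_Yg,K_S\rangle=0\quad\text{if }z\in X,\qquad
\langle t_zg,K_S\rangle=0\quad\text{if }z\in Y.
\end{equation}

Write $r\in K(S)$ as $\sum_er_e$, where $e$ runs over the mixed pairs in $S$ and the monomials of $r_e$ contain $e$. Put $k'=|Y\cap S|$. Since $\bar r=0$, the element $\sum_e\beta_e(g)\otimes\bar r_e$ belongs to $\Nov_{k'+1}(S)\otimes\Var(S)$. Lemma~\ref{lem:Filtered} for the set $S$ yields an equality
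\[
\sum_e\beta_e(g)\otimes\bar r_e=\sum_if_i\otimes\bar u_i
\]
in $W(S)$, with $f_i\in N_{e_i}\cap\Nov_{k'+1}(S)$ and $u_i\in\F_{e_i}$ for some pairs $e_i\subset S$.

Let $\mu\in\F(I/S)$ be a binary operation. If $z\in X$, substitute this equality into $t_*\otimes\bar\mu$ and put $\ell=t_S$. If $z\in Y$, substitute it into $t_z\otimes\bar\mu$ and put $\ell=t_z$. By associativity of composition,
\[
\sum_e[\ell\beta_e(g),\,\mu\circ r_e]_e=\sum_i[\ell f_i,\,\mu\circ u_i]_{e_i}
\]
in $\widehat W$. Multiplication by $\ell$ maps $\Nov_{k'+1}(S)$ into $\Nov_{k+1}(I)$, so the right-hand side lies in $\widehat W_{k+1}$. Modulo $\Nov_{k+1}(I)$, the polynomial $\ell\beta_e(g)$ equals $t_Yg$ in the first case and $t_zg$ in the second. This proves \eqref{eq:Key}.

\emph{Step 3: $\langle H,K(I)\rangle=0$.} Let $R_j$ be the space of forms of degree $j$ in the $t_y$, $y\in Y$, with $R_{-1}=0$. Put $\pi=\prod_{y\in Y}t_y$, so that $H=\pi R_{a-1}$. Let $H^0=t_Y\pi R_{a-2}$. Then
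\[
\langle H^0,K(I)\rangle=0.
\]
For $a=1$ this is trivial. For $a\ge2$, it follows from Lemma~\ref{lem:Outer} and the first part of \eqref{eq:Key}. If $k=1$, then $H=H^0$ and the step is complete.

Let $k\ge2$ and $y\in Y$. Using $t_y=t_Y-t_{Y\setminus\{y\}}$, we can eliminate $t_y$ from any element of $R_{a-1}$ modulo $t_YR_{a-2}$. Hence $H$ is spanned by $H^0$ and the elements $t_yg$, where $g$ is a monomial with support $Y\setminus\{y\}$. The second part of \eqref{eq:Key} now gives $\langle H,K_{I\setminus\{y\}}\rangle=0$. This holds for every $y\in Y$. It remains to apply Lemma~\ref{lem:Outer} to the block $Y$.

\emph{Step 4.} Let $w\in\widehat W_k$ have zero image in $W(I)$. By \eqref{eq:Strict},
\[
w+\widehat W_{k+1}=\sum_s\langle t^s,u_s\rangle,
\]
where $t^s$ runs over the monomials with a $k$-element support, and $u_s\in M(I)$ for the partition defined by $t^s$. The coefficient of $t^s$ in the image of $w$ is $\bar u_s$. So $u_s\in K(I)$, and Step~3 gives $w\in\widehat W_{k+1}$. Repeating this, we reach $w\in\widehat W_n=0$.
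\end{proof}

\subsection{Exactness in higher degrees}

Here it is convenient to treat the output of a monomial like one more variable. This is only a change of notation; no cyclic structure on $\Var$ is assumed.

Let $L=I\sqcup\{0\}$ be the set of \emph{legs}, where $0$ is the output, and write $\F[L]=\F(I)$, $J[L]=J(I)$. A \emph{cut} is a partition of $L$ into two \emph{sides}, each with at least two elements. Taking the side without $0$ identifies cuts with blocks. The cuts contained in a monomial correspond to the internal edges of its tree. Two blocks overlap exactly when their cuts \emph{cross}, that is, each side of one meets each side of the other. We name a cut by either of its sides, also in the symbols $\F_S$, $J_S$, $\F^S$, $J^S$.

For a side $S$, the new leg $*$ of $L/S$ is declared the output if $0\in S$. If $S'$ is the opposite side, then
\[
\F_S=\F[L/S]\diamond\F[L/S'],\qquad
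J_S=J[L/S]\diamond\F[L/S']+\F[L/S]\diamond J[L/S'].
\]
Here $w\diamond v$ joins the two new legs: it is $w\circ v$ if $0\notin S$, and $v\circ w$ otherwise.

\begin{lemma}\label{lem:Flip}
For every cut $X$, we have $\F[L]=\F^X+J[L]$. For every cut $S$ different from $X$, we have $\F_S\subseteq\F^X+J_S$.
\end{lemma}

\begin{proof}
Let a monomial $u$ contain $X$. The two vertices at the ends of the corresponding edge form a monomial of degree~3. Rewrite it by \eqref{eq:TwoVar}, leaving the rest of the tree intact. The result $u'$ lies in $\F^X$, and $u-u'\in J[L]$. If $u$ contains another cut $S$, the rewriting takes place on one side of its edge, so $u-u'\in J_S$.
\end{proof}

\begin{lemma}\label{lem:Contract}
Let $X$ be a side of a cut, $|X|\ge3$. Suppose that the cut $X/e$ of $L/e$ is exact for every pair $e\subset X$. Then
\[
\F^X\cap\Bigl(J^X+\sum_{S\subsetneq X,\ |S|\ge2}J_S\Bigr)=J^X.
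\]
\end{lemma}

\begin{proof}
Let $S\subsetneq X$, $|S|\ge2$, and $S'=L\setminus S$. A cut of $L/S$ crossing $X/S$ lifts to a cut of $L$ crossing $X$. Hence
\begin{equation}\label{eq:Lift}
J^{X/S}\diamond\F[L/S']\subseteq J^X,\qquad
\F^{X/S}\diamond J[L/S']\subseteq J^X.
\end{equation}
Also, a monomial $w\diamond v\in\F_S$ contains $X$ if and only if $w$ contains $X/S$.

For a pair $e\subset X$, define
\[
\psi_e:\F_e\to\F^X/J^X,\qquad w\diamond v\mapsto w'\diamond v+J^X,
\]
where $w'\in\F^{X/e}$ is congruent to $w$ modulo $J[L/e]$. It exists by Lemma~\ref{lem:Flip}. Its choice is irrelevant, by the exactness of $X/e$ and \eqref{eq:Lift}. Since $J(2)=0$, the map $\psi_e$ kills $J_e$. On monomials from $\F^X$ it agrees with the projection $\F^X\to\F^X/J^X$.

Suppose a monomial contains two pairs $e,e'\subset X$. They are disjoint. Removing the two corresponding vertices leaves a monomial $w$ with legs $(L/e)/e'$, and $(X/e)/e'$ is a side of a cut of this set. By Lemma~\ref{lem:Flip}, replace $w$ with a congruent element avoiding that cut, and attach the two vertices again. The result computes both $\psi_e$ and $\psi_{e'}$, so they agree.

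Every monomial containing $X$ contains a pair $e\subset X$. Thus the projection and the maps $\psi_e$ glue to a map $\Psi:\F[L]\to\F^X/J^X$. It suffices to check that $\Psi$ kills $J_S$ for $S\subsetneq X$. First,
\[
J[L/S]\diamond\F[L/S']\subseteq\sum_{e\subseteq S}J_e\subseteq\ker\Psi,
\]
because in each monomial of $\F[L/S']$ some two legs from $S$ meet at a vertex. Second, $\F[L/S]=\F^{X/S}+J[L/S]$, so $\Psi$ kills $\F[L/S]\diamond J[L/S']$ by the same inclusion and \eqref{eq:Lift}.
\end{proof}

\begin{proposition}\label{prop:Spread}
Suppose $\Var$ is defined in degree at most $m\ge3$ and satisfies $E(m,1)$ and $E(2,m-1)$. Then every cut having a side with at least $m$ legs is exact.
\end{proposition}

\begin{proof}
Use induction on $|L|$. For $|L|=m+2$, the statement consists of the two given conditions. Let $|L|\ge m+3$, so that $n=|I|\ge m+2$.

\emph{Case 1: one side is a pair.} The other side $X$ has at least $m+1$ legs. The cuts $X/e$ are exact by induction, so Lemma~\ref{lem:Contract} applies. Every other cut either crosses $X$ or has a side properly contained in $X$.

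The space $J[L]$ is spanned by trees in which one vertex carries an element of $J(k)$, $k\le m$, and the others carry binary operations. Such a tree has $n-k\ge2$ internal edges. It therefore lies in $J_S$ for some cut $S$ different from $X$. Hence $J[L]=J^X+\sum_{S\subsetneq X}J_S$, and $X$ is exact by Lemma~\ref{lem:Contract}.

\emph{Case 2: both sides have at least three legs.} Let $X$ be the side opposite to one with at least $m$ legs. Again the cuts $X/e$ are exact by induction. Choose a pair $D\subset X$. It is exact by Case~1.

The cut $D$ does not cross $X$, so Lemma~\ref{lem:Flip} gives $\F^X\subseteq\F^D+J^X$. Consequently,
\[
J[L]\cap\F^X\subseteq(J[L]\cap\F^D)+J^X=J^D+J^X.
\]
Both sides of a cut crossing $D$ meet $X$. Such a cut either crosses $X$ or has a side properly contained in $X$. Thus $J^D\subseteq J^X+\sum_{S\subsetneq X}J_S$, and $X$ is exact by Lemma~\ref{lem:Contract}.
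\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The implication (i) $\Rightarrow$ (ii) is obvious.

(ii) $\Rightarrow$ (iii). By Proposition~\ref{prop:Generators}, surjectivity in arity~3 shows that $\Var$ is a 2-variety and $D\Var=W$. Injectivity in arity $m+1$ then means that $\Rel_{m+1}(W)=0$. Apply Proposition~\ref{prop:Necessary}.

(iii) $\Rightarrow$ (iv). We have $D\Var=W$ by Proposition~\ref{prop:Generators}. Let $n\ge2m-2$. Every cut of a set of $n+1$ legs has a side with at least $m$ legs, and so is exact by Proposition~\ref{prop:Spread}. Proposition~\ref{prop:Sufficient} gives $\Rel_n(W)=0$.
\end{proof}

\begin{theorem}\label{thm:Basis}
For a binary operad $\Var$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Nov\otimes\Var$ is binary and finitely based;
\item[(ii)] for some $m\ge3$, the operad $\Var$ is a 2-variety defined in degree at most $m$ and satisfies $E(m,1)$ and $E(2,m-1)$.
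\end{itemize}
If $\Nov\wh_m\Var=\Nov\otimes\Var$, then {\rm(ii)} holds with the same $m$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:Main} gives (ii) $\Rightarrow$ (i). Conversely, let $W$ be binary and defined in degree at most $m\ge3$. By Propositions~\ref{prop:Generators} and~\ref{prop:Necessary}, $\Var$ is a 2-variety satisfying $E(n-1,1)$ and $E(2,n-2)$ for all $n>m$.

Let $|I|=n>m$, and take an exact block $X$. Every monomial contains at least two blocks, so Lemma~\ref{lem:Flip} gives $\F(I)=\F^X+\sum_SJ_S$. Intersecting with $J(I)$, we get $J(I)=J^X+\sum_SJ_S=\sum_SJ_S$. Thus $\Rel_n(\Var)=0$ for all $n>m$.
\end{proof}

\begin{corollary}\label{cor:Dichotomy}
Let $\Var$ be a 2-variety defined in degree at most $m\ge3$. Then either $D\Var$ is finitely based, or $\Rel_n(D\Var)\ne0$ for every $n>m$.
\end{corollary}

\begin{proof}
If $\Rel_n(D\Var)=0$ for some $n>m$, then condition (ii) of Theorem~\ref{thm:Main} holds with $n-1$ in place of $m$.
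\end{proof}

We do not know whether the bound $2m-3$ is optimal for $m\ge4$.

\section{On the quadratic white product}\label{sec:Quadratic}

\begin{theorem}\label{thm:Quadratic}
For a binary operad $\Var$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Nov\wh_R\Var=\Nov\otimes\Var$, that is, $\Nov\otimes\Var$ is binary quadratic;
\item[(ii)] $\Var$ is quadratic, and the equality in {\rm(i)} holds in arities $3$ and $4$;
\item[(iii)] $\Var$ is a quadratic 2-variety satisfying $E(3,1)$ and $E(2,2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) forces $\Var$ to be quadratic by Theorem~\ref{thm:Basis}. The rest is Theorem~\ref{thm:Main} for $m=3$, where $2m-3=m$.
\end{proof}

To use (iii), let $I=\{1,2,3,4\}$ and omit braces. The blocks overlapping $X$ are
\begin{equation}\label{eq:Hexagons}
\begin{aligned}
X=123:&\qquad 14,\ 124,\ 24,\ 234,\ 34,\ 134;\\
X=12:&\qquad 13,\ 134,\ 14,\ 23,\ 234,\ 24.
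\end{aligned}
\end{equation}
Two blocks from one list lie in a common tree exactly when they are cyclic neighbours. Put $p_n=\dim\Var(n)$. Twelve of the fifteen trees do not contain $X$. By Lemma~\ref{lem:Flip}, for a 2-variety the block $X$ is exact if and only if
\begin{equation}\label{eq:Rank}
\dim J^X=12p_2^3-p_4.
\end{equation}

\begin{corollary}\label{cor:Inequality}
If $\Nov\wh_R\Var=\Nov\otimes\Var$, then $p_4\ge6p_2(p_3-p_2^2)$.
\end{corollary}

\begin{proof}
The space $J^X$ in \eqref{eq:Rank} is a sum of six spaces of dimension $p_2(3p_2^2-p_3)$.
\end{proof}

In characteristic~0, the triple $(p_2,p_3,p_4)$ is $(2,7,32)$ for alternative algebras \cite{DZ} and $(2,6,14)$ for bicommutative algebras \cite{DIT}. Both varieties satisfy the weight criterion \cite{KS25}, so their derived operads are not quadratic.

\begin{remark}\label{rem:Cubic}
The identities of $\Nov\wh_R\Var$ are easy to write down (compare \cite[Lemma~3]{KS26}). For $I=\{i,j,k\}$, let $Z_i$ be the span of $t_jt_k$ and $t_it_I$. Then $\Nov(I)=Z_i\oplus Z_j\oplus Z_k$ and $N_{\{i,j\}}=Z_i\oplus Z_j$. Hence the kernel of $\bigoplus_eN_e\otimes\F_e\to W(I)$ is $\bigoplus_iZ_i\otimes(J(I)\cap\F^{\{j,k\}})$.

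In other words, take the identities of $\Var$ which involve only monomials of the shapes $(xy)z$ and $(xz)y$, with arbitrary operations from $\Var(2)$. Each gives two identities. In the first, both operations are replaced with their versions $\prec$. In the second, the inner operation is replaced with $\succ$ and the outer one with the sum of $\prec$ and $\succ$.
\end{remark}

\begin{example}\label{ex:Classical}
The 2-varieties $\Com$, $\Lie$ and $\As$ satisfy $E(3,1)$ and $E(2,2)$.

For $\Com$, the space $J_S$ identifies the three monomials containing $S$. Going around a cycle in \eqref{eq:Hexagons}, we find that $\F^X/J^X$ is one-dimensional, as required. The two identities given by Remark~\ref{rem:Cubic} are $(xy)z=(xz)y$ and $(yx)z+z(yx)=(zx)y+y(zx)$, which together are equivalent to \eqref{eq:Nov}.

For $\Lie$, each of the six Jacobi relations spanning $J^X$ involves a tree which is absent from the other five. Thus $\dim J^X=6$, and \eqref{eq:Rank} holds.

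For $\As$, fix an order of the four variables. Its five bracketings are the vertices of a pentagon. The edges correspond to the five blocks $S$ which are intervals in this order, and $J_S$ identifies the ends of an edge. If $X$ is an interval, two intervals overlap it, and they connect the three bracketings which do not contain $X$. Otherwise four intervals overlap $X$, and they connect all five bracketings. So $\dim\F^X/J^X=24$.

This recovers the descriptions of $D\Com$, $D\Lie$ and $D\As$ from \cite{DL,KSO,SK} by one method, over any field.
\end{example}

\begin{example}\label{ex:Grassmann}
Let $\Var=\As/Q$ be defined by $[[x,y],z]=0$. Then $D\Var$ is quadratic.

Indeed, let $Q_S$ be the image of $J_S$ in $\As(4)$. By Example~\ref{ex:Classical}, a block $X$ is exact as soon as the six spaces $Q_S$ listed in \eqref{eq:Hexagons} span the remaining four. The identities $[ab,c]+[bc,a]+[ca,b]=0$ and $[ab,c]=a[b,c]+[a,c]b$ give, for $\{a,b,c,d\}=I$,
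\begin{gather*}
[[ab,c],d]\in Q_{ac}+Q_{bc},\qquad [ab,[c,d]]\in Q_{acd}+Q_{bcd},\\
a[b,[c,d]],\ \ [b,[c,d]]a\ \in\ Q_{ab}+Q_{acd}.
\end{gather*}
Recall that any two of the three double commutators span $Q(3)$. For $X=12$, the first inclusion covers $Q_{12}$ and $Q_{34}$. The third, with $a\in\{3,4\}$ and $b\in\{1,2\}$, covers $Q_{123}$ and $Q_{124}$. For $X=123$, the first two inclusions with $c=4$ cover $Q_{12}$, $Q_{13}$ and $Q_{23}$. The third, with $a=4$, covers $Q_{123}$.
\end{example}

\section{On derived varieties without a finite basis}\label{sec:Infinite}

Novikov algebras form a 2-variety, since $N_{\{1,3\}}+N_{\{2,3\}}=\Nov(3)$ by Remark~\ref{rem:Cubic}. Metabelian Lie algebras do so by the Jacobi identity. For the variety $\Pois$ of Poisson algebras, \eqref{eq:TwoVar} follows from associativity, the Jacobi identity and the two forms of the Leibniz rule
\[
\{x_1x_2,x_3\}=x_1\{x_2,x_3\}+x_2\{x_1,x_3\},\qquad
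\{x_1,x_2\}x_3=\{x_1,x_2x_3\}-x_2\{x_1,x_3\}.
\]

\begin{theorem}\label{thm:Infinite}
Let $\Var$ be the variety of Poisson algebras, of Novikov algebras, or of metabelian Lie algebras. Then $D\Var=\Nov\otimes\Var$ has a new identity in every degree $n\ge4$. In particular, it is not finitely based.
\end{theorem}

\begin{proof}
Let $|I|=n$. By Proposition~\ref{prop:Necessary}, it suffices to find a block $X$ of size $2$ or $n-1$ which is not exact. In each case we construct a linear map $\phi$ on $\F^X$ which kills $J^X$ but not $J(I)\cap\F^X$.

\emph{Novikov and metabelian Lie algebras.} Let $I=\{1,\dots,n\}$ and $X=\{1,2\}$. A block overlapping $X$ includes exactly one $i\in X$; call $i$ its type. Blocks of different types in one monomial are disjoint.

Let $\varepsilon$ be a functional on $\Var(I)$ vanishing on all monomials which contain two disjoint blocks. Put $\phi(u)=\varepsilon(\bar u)$ on $\F_S$ for $S$ of type~1, and $\phi=0$ on $\F_S$ for $S$ of type~2. These maps glue, and $\phi(J^X)=0$. It remains to choose $\varepsilon$ and elements $u_i\in\F_{S_i}$, with $S_i$ of type $i$, such that $\bar u_1=\bar u_2$ and $\varepsilon(\bar u_1)\ne0$. Then $\phi(u_1-u_2)\ne0$.

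For $\Nov$, let $\varepsilon$ be evaluation at the point where $t_3=1$ and all other $t_i$ are zero. It kills every monomial containing a block without the element $3$, and of two disjoint blocks at least one is of this kind. The polynomial $t_3t_I^{\,n-2}$ lies in both $N_{\{1,3\}}$ and $N_{\{2,3\}}$, and $\varepsilon$ sends it to~$1$. Let $u_1$, $u_2$ be its preimages in $\F_{\{1,3\}}$ and $\F_{\{2,3\}}$.

For metabelian Lie algebras, all monomials with two disjoint blocks are zero, so any $\varepsilon$ is allowed. Put $w=[\dots[x_3,x_4],\dots,x_n]$ and
\[
u_1=[[w,x_1],x_2],\qquad u_2=[[w,x_2],x_1].
\]
Their difference equals $[w,[x_1,x_2]]=0$ in $\Var$. The element $\bar u_1$ is nonzero, as evaluation in the two-dimensional non-abelian Lie algebra shows.

\emph{Poisson algebras.} Identify the elements of $I$ with the variables, and let $I=X\sqcup\{y\}$. The blocks overlapping $X$ are those which include $y$. Let $\mathfrak L$ be the free Lie algebra on $X$. The free unital associative algebra $U$ on $X$ acts on $\mathfrak L$ by the adjoint action. Its augmentation ideal is $U_+=\bigoplus_{x\in X}xU$, so
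\[
U_+\otimes_U\mathfrak L=\bigoplus_{x\in X}x\otimes\mathfrak L.
\]
The symmetric algebra $A$ of $\mathfrak L$ is a unital Poisson algebra. Let $A_+$ be its augmentation ideal. The map $A_+\to A_+/A_+^2=\mathfrak L$ is a homomorphism of non-unital Poisson algebras, where $\mathfrak L$ has zero commutative product.

Let $S\ni y$ be a block. For $v\in\F(S)$, evaluate $v$ in $A$ at $y=1$. The value lies in $A_+$; let $\nu(v)$ be its image in $\mathfrak L$. For $q\in\F(I/S)$, set the commutative product equal to zero. The resulting Lie polynomial is $\rho(q)\cdot x_*$ for a unique multilinear $\rho(q)\in U_+$, acting by the adjoint action. Both $\nu(v)$ and $\rho(q)$ depend only on $\bar v$ and $\bar q$. Define
\[
\phi(q\circ v)=\rho(q)\otimes\nu(v)\in U_+\otimes_U\mathfrak L.
\]
Two blocks of one monomial which include $y$ are nested, and
\[
\rho(q\circ q')=\rho(q)\rho(q'),\qquad \nu(q'\circ v)=\rho(q')\cdot\nu(v).
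\]
So these maps glue to a map $\phi$ on $\F^X$, and $\phi(J^X)=0$.

Since $(n-1)(n-3)!>(n-2)!=\dim\Lie(X)$, there are $w_x\in\Lie(X\setminus\{x\})$, not all zero, with $\sum_x[x,w_x]=0$. Write them as bracket polynomials in $\F$ and put
\[
r=\sum_{x\in X}\bigl(\{x,w_xy\}-w_x\{x,y\}\bigr)\in\F^X.
\]
By the Leibniz rule, $\bar r=\sum_x\{x,w_x\}y=0$. On the other hand, $\phi(r)=\sum_xx\otimes w_x\ne0$.
\end{proof}

\begin{remark}
Marking one input turns $\Var$ into a twisted associative algebra $\partial\Var$, and $E(n-1,1)$ expresses the absence of its defining relations in degree $n-1$. Khoroshkin \cite{Khoroshkin} related the Koszul property of such algebras to the PBW property of multiplicative envelopes, and showed that the latter fails for $\Pois$. The last part of the proof above is close in spirit to that result, but does not use it.
\end{remark}

\begin{corollary}
The Ginzburg--Kapranov white products $\Nov\wh\Nov$ and $\Nov\wh\Pois$ are not finitely presented, although their factors are binary quadratic operads.
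\end{corollary}

\end{document}
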